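\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[algoruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{defn}{Definition}[section]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rem}[defn]{Remark}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\square$\vspace{0.25\baselineskip}}

\begin{document}

\title{Stationary Distributions of Fluid Queues with Many Sources: A Polynomial-Time Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fluid queue fed by $N$ different Markov sources has exponentially many phases, which puts it beyond the reach of doubling algorithms and spectral methods. We show that its stationary distribution can nevertheless be approximated in polynomial time. For arbitrary independent finite-state sources, a randomized algorithm computes the probability $p$ that the buffer exceeds a given level, with relative error $\varepsilon$, in time polynomial in the binary length of the input, $1/\varepsilon$ and $\log(1/p)$. No assumption is made on reversibility, on the time scales of the sources, or on the load, apart from stability. Computing $p$ to polynomially many digits is \#P-hard, even for on-off sources.

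The algorithm rests on a probabilistic fact: if the net input ever exceeds a level, then it very probably does so at one of polynomially many random times, each determined by a single source.
\end{abstract}

\section{Introduction}

In a fluid queue, the content of a buffer changes at a rate determined by a finite Markov chain, called the \emph{phase}. The stationary distribution can be written in terms of a matrix $\Psi$ of return probabilities~\cite{asmussen}, and the method of choice for computing $\Psi$ is a doubling algorithm~\cite{glx,wwl}. Bean, Nguyen and Poloni~\cite{bnp} explained these algorithms as a repeated censoring of levels, in which $k$ steps account for $2^k$ levels. For this reason doubling copes well with widely different time scales and with loads close to one. Each step, however, has a cost that is cubic in the number of phases.

This cost is prohibitive for the classical application of fluid queues, the \emph{multiplexer}, in which many independent sources share one buffer. Anick, Mitra and Sondhi~\cite{ams} solved the model for identical on-off sources. When the sources differ, the phase must record the state of each of them, so a hundred on-off sources give $2^{100}$ phases. Stern and Elwalid~\cite{se} used the Kronecker structure of the generator to obtain its spectral data source by source, but the boundary conditions still form a linear system of exponential size.

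Much effort has therefore gone into approximations. Effective bandwidths~\cite{kwc} give the decay rate of the tail, but the resulting probabilities can be wrong by orders of magnitude~\cite{clw}. Many-sources asymptotics~\cite{bd,lm} describe the limit in which a fixed population of sources is replicated, and the importance sampling schemes of~\cite{bm,mr} are designed for the same limit. Martingale bounds~\cite{cps} hold for finite systems, but their accuracy cannot be prescribed. Complexity results are available for the \emph{bufferless} problem, which asks for the tail of a sum of independent variables. That problem is \#P-hard~\cite{krt} and has a fully polynomial approximation scheme~\cite{gkm,ls}. We know of no earlier polynomial-time algorithm with a guaranteed relative error for the buffered problem, even with on-off sources.

In this paper, we give such an algorithm for all finite-state Markov sources (Theorem~\ref{thm:main}). Its cost is polynomial in the \emph{sum} of the sizes of the sources, rather than in their product. As with doubling, the ratio between time scales and the distance from the critical load enter only through their logarithms. The dependence on the accuracy cannot be made logarithmic unless \#P-hard problems are easy (Theorem~\ref{thm:hard}).

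The overflow probability is the probability that the net input process ever exceeds a level. This is a union, over all times, of events of the bufferless kind. We estimate it with the method of Karp, Luby and Madras~\cite{klm} for unions, which Adler, Blanchet and Liu~\cite{abl} applied to suprema of Gaussian fields. We also use the dynamic program of~\cite{gkm,ls}, and the reduction from sampling to counting of~\cite{jvv}. The obstacle is that these tools need a union of polynomially many events. A uniform grid of times would be exponentially large, and a geometric grid can miss the short peaks produced by a source with several time scales. Our main contribution is to show that polynomially many \emph{random} times suffice. We let each source signal whenever the time it has spent in one of its states reaches certain thresholds.

In Section~\ref{sec:alg}, we describe the algorithm and state the results. In Section~\ref{sec:speed}, we study how probabilities react to a change in the speed of a source. We use this in Section~\ref{sec:clock} to prove that the signals detect almost every overflow. Section~\ref{sec:comp} shows how to carry out the computations and completes the proofs, and Section~\ref{sec:concl} contains some final remarks.

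\section{The algorithm}\label{sec:alg}

Consider $N$ independent sources. Source $k$ is an irreducible Markov chain $\varphi^k_t$ on a set $\cS_k$ of at most $n$ states, with generator $T_k$ and stationary distribution $\pi_k$. In state $i$ it emits fluid at rate $c_k(i)$, which may have either sign. The capacity of the server is subtracted from the rates of one source. We write $\varphi_t=(\varphi^1_t,\dots,\varphi^N_t)$, $c(\varphi_t)=\sum_k c_k(\varphi^k_t)$, $C_k=\diag(c_k)$, and
\[
X^k_t:=\int_0^t c_k(\varphi^k_s)\ud s,\qquad X_t:=\sum_kX^k_t,\qquad \overline X_t:=X_t-\inf_{s\le t}X_s .
\]
We assume that the queue is stable, that is, $\mu:=\sum_k\mu_k<0$, where $\mu_k:=\pi_kc_k$.

The input consists of the $T_k$, the $c_k$, a level $x\ge0$, and a nonempty product set $\mathcal P=\prod_k\mathcal P_k$ of phases. All numbers are rational and written in binary. We want the stationary probability
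\[
p:=\PP[\overline X_\infty>x\mid\varphi_\infty\in\mathcal P].
\]
Taking all phases for $\mathcal P$ gives the tail of the buffer content, and taking single phases gives the joint stationary distribution.

By time reversal~\cite{asmussen}, $p=\PP[\sup_{t\ge0}X_t>x]$ when each source is replaced by its time reversal and started from $\pi^0_k$, the distribution $\pi_k$ conditioned on $\mathcal P_k$. From now on $T_k$, $\varphi$ and $X$ refer to these reversed sources.

\medskip
\noindent\textbf{Scales.} We are given a tolerance $\varepsilon\in(0,1)$ and an integer $K\geq 1$, and we put $p_*:=p+2^{-K}$. Let $g_k$ solve $T_kg_k=\mu_k\one-c_k$, with first entry zero. Choose an integer $b$, at least as large as the length of the input and as a suitable absolute constant, such that $2^{-b}\le\varepsilon2^{-K}$ and $2^b$ bounds
\[
\sum_k\max_i|(T_k)_{ii}|,\quad \sum_k\|c_k\|_\infty,\quad \sum_k\|g_k\|_\infty,\quad \frac1{|\mu|},\quad \prod_k\frac1{\min_i\pi_k(i)},
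\]
as well as the reciprocal of every positive value of $c$. By Cramer's rule, $b$ can be taken polynomial in the length of the input, $K$ and $\log(1/\varepsilon)$. Note that $N,n\le b$. All constants in $O(\cdot)$ are absolute, and we call a quantity \emph{negligible} if it is $O(2^{-2b})$. Set
\[
u:=2^{-10b},\qquad h:=2^{-5b},\qquad H:=2^{8b}.
\]
We replace $x$ by an independent random level $Y$, uniform on $[x+2^{-4b},\,x+2^{1-4b}]$. Its density is bounded by $2^{4b}$, and $X_t\le Y$ for all $t\le h$.

\medskip
\noindent\textbf{Clocks.} Let $L^k_i(t)$ be the time spent by source $k$ in state $i$ during $[0,t]$. A \emph{clock} of type $\alpha=(k,i,\kappa)$ is a Poisson process of rate $\kappa$ that runs only while $\varphi^k_t=i$. It \emph{rings} at its first point. Given the sources, the ringing time has the (possibly defective) density
\[
d_\alpha(s):=\kappa\,\one\{\varphi^k_s=i\}\,e^{-\kappa L^k_i(s)} .
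\]
We use all pairs $(k,i)$ and all powers of two $\kappa\in[1/(8H),1/u]$, so there are $O(b^3)$ types. We take $J$ independent clocks of each type, and $M$ clocks in total.

\medskip
\noindent\textbf{Iterations.} Time is divided into \emph{cells} $(s-\delta,s]$, $s\in\delta\mathbb Z$. The algorithm estimates the probability that some clock rings while $X>Y$, by splitting this event according to the first clock that does so. The numbers $J$, $\delta$ and $V$ are fixed in Sections~\ref{sec:clock} and~\ref{sec:comp}.

\begin{algorithm}[H]
\KwIn{the sources, $x$, $\mathcal P$, $\varepsilon$, $K$}
\KwOut{an estimate $\widehat p$ of $p$}
\For{$\lceil128V/\varepsilon^2\rceil$ independent rounds}{
Choose uniformly a clock, a power of two $t\in[h,H]$, and a point $s\in\delta\mathbb Z\cap(t,2t]$; let $q$ be the probability of this choice\;
Let $F$ be the event that this clock rings in $(s-\delta,s]$ and $X_s>Y$; compute an approximation $\widehat a$ of $\PP[F]$\;
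Conditionally on $F$, sample the cells up to time $s$ in which the other clocks ring, and approximate values of $Y$ and of $X$ at the ends of these cells\;
Record $\widehat a/q$ if these cells are distinct and $X\le Y$ at the end of each earlier one; otherwise record $0$\;
}
$\widehat p=$ the average of the recorded values\;
\caption{Estimating the stationary overflow probability}\label{algo}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{algo} can be implemented with a number of bit operations polynomial in the length of the input, $K$ and $1/\varepsilon$, so that, with probability at least $3/4$,
\[
|\widehat p-p|\le\varepsilon\,(p+2^{-K}).
\]
Consequently, if $p>0$, one can compute $p$ with relative error $\varepsilon$ in time polynomial in the length of the input, $1/\varepsilon$ and $\log(1/p)$, with probability at least $3/4$.
\end{theorem}

The case $p=0$ occurs exactly when $\sum_k\max_ic_k(i)\le0$. A polynomial dependence on $\log(1/p)$, the number of leading zeros of the answer, is the usual standard for rare events~\cite{abl}.

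\begin{theorem}\label{thm:hard}
Computing $\PP[\overline X_\infty>0]$ with absolute error $2^{-K}$, where $K$ is given in unary, is \#P-hard, even when every source has two states.
\end{theorem}

\section{Changing the Speed of a Source}\label{sec:speed}

We show that certain probabilities depend analytically on the speed at which a source runs. It follows that they cannot be concentrated on short intervals.

\subsection{Two analytic tools}

Fix one source and drop the index $k$. For $S\subseteq\cS$ and $m\ge2$, let $T^{S,m}$ be obtained from $T$ by multiplying all entries between $S$ and $S^c$, in both directions, by $1-1/m$. Put
\[
\theta_m:=\frac1{24n^2\sqrt m}.
\]
Recall that a matrix $Q$ is \emph{dissipative} if $\re\langle f,Qf\rangle\le0$ for all $f$. In that case $\|e^{tQ}\|\le1$ for $t\ge0$, and $\|(z-Q)^{-1}\|\le1/\re z$ for $\re z>0$.

For $S=\emptyset$, the next lemma is the familiar sector condition that follows from a decomposition into cycles; see e.g.~\cite{klo}. We need a version with two different speeds.

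\begin{lem}\label{lem:sector}
Let $a_i$ be nonzero complex numbers, constant on $S$ and constant on $S^c$, with $|\arg a_i|\le\theta_m$. Let $\Xi\ge0$ and $D$ be real diagonal matrices. Then
\[
\diag(a)\,(T^{S,m}-\Xi)+\ii D
\]
is dissipative for the inner product with weights $\pi_i/|a_i|$.
\end{lem}

\begin{proof}
The terms with $\Xi$ and $D$ are dissipative. Let $\vartheta_i=\arg a_i$, and let $\zeta_{ij}\in\{1,1-1/m\}$ be the factor applied to $T_{ij}$. We must show that
\[
\re\sum_{i\ne j}\pi_iT_{ij}\,e^{\ii\vartheta_i}\,\overline{f_i}\,(f_i-\zeta_{ij}f_j)\ge0 .
\]
The flow $\pi_iT_{ij}$ is a nonnegative combination of simple cycles, so it suffices to treat one cycle. Number its states cyclically from $0$, and put $\zeta_j=\zeta_{j,j+1}$, $z_j=\overline{f_j}(f_j-\zeta_jf_{j+1})$ and $\mathcal E=\sum_j|f_j-f_{j+1}|^2$. Then
\[
\re\sum_jz_j=\frac12\sum_j\Big(\zeta_j|f_j-f_{j+1}|^2+(1-\zeta_j)\big(|f_j|^2+|f_{j+1}|^2\big)\Big).
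\]

If the cycle stays in $S$ or in $S^c$, then $\vartheta_j$ is constant and $\re\sum z_j=\mathcal E/2$. Also $|\sum z_j|=|\sum(\overline{f_j}-\overline{f_0})(f_j-f_{j+1})|\le n\mathcal E$. The claim follows since $n\theta_m\le1/2$.

Otherwise, we may assume that the step from $0$ to $1$ crosses between $S$ and $S^c$. With $\mathcal E'=\mathcal E+|f_0|^2/m$, we have $\re\sum z_j\ge\mathcal E'/4$. Moreover $\|f\|_\infty\le|f_0|+\sqrt{n\mathcal E}\le2\sqrt{mn\mathcal E'}$ on the cycle, so
\[
\sum_j|z_j|\le\|f\|_\infty\sqrt{n\mathcal E}+\frac nm\|f\|_\infty^2\le6n^2\sqrt m\,\mathcal E' .
\]
The factors $e^{\ii\vartheta_j}$ therefore change $\sum z_j$ by at most $\mathcal E'/4$.
\end{proof}

\begin{lem}\label{lem:markov}
Let $\psi$ be analytic and bounded by $\Theta$ on the disc $|z-z_0|\le4\ell$, with $z_0$ real, and nonnegative on $I=[z_0,z_0+\ell]$. Then, for every integer $r\ge1$,
\[
\max_I\psi\le O(r^2)\Big(\frac1\ell\int_I\psi+\Theta\,4^{-r}\Big).
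\]
\end{lem}

\begin{proof}
The Taylor polynomial $P$ of degree $r$ is within $\Theta4^{-r}$ of $\psi$ on $I$. By Markov's inequality for polynomials, $|P'|\le2r^2\ell^{-1}\max_I|P|$ on $I$. Hence $|P|\ge\frac12\max_I|P|$ on a subinterval of length $\ell/(4r^2)$.
\end{proof}

We always apply this with $\Theta=2^{O(b)}$ and $r=O(b)$, which makes the last term smaller than any required $2^{-O(b)}$.

\subsection{Consequences for the queue}

The first consequence is that the time of an overflow is spread out.

\begin{lem}\label{lem:time}
Let $f_\alpha(s):=\EE[d_\alpha(s);\,X_s>Y]$. For $s\in[h,2H]$,
\[
s\,f_\alpha(s)\le b^{O(1)}p+O(2^{-2b}).
\]
\end{lem}

\begin{proof}
Let $G$ be the distribution function of $Y$, and put $\psi(z)=\EE[d_\alpha(z)\,G(sX_z/z)]$ for $z>0$. Then $\psi(s)=f_\alpha(s)$. Since $Y>0$, we have $\psi(z)\le f_\alpha(z)$ for $z\ge s$. Also $\int f_\alpha\le p$, because $\int d_\alpha\le1$.

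On the range $|y|\le2^b$ of $X_z/z$, the function $G(sy)$ agrees with a compactly supported, piecewise linear function $\int\widehat\gamma(\omega)e^{\ii\omega y}\ud\omega$, where $\|\widehat\gamma\|_1\le2^{O(b)}$. By independence and the Feynman--Kac formula,
\[
\psi(z)=\int\widehat\gamma(\omega)\prod_l\Big(\pi^0_l\exp\big(z(T_l-\Xi_l)+\ii\omega C_l\big)\,v_l\Big)\ud\omega .
\]
Here $\Xi_l=0$ and $v_l=\one$, except that $\Xi_k=\kappa e_ie_i^\top$ and $v_k=\kappa e_i$ when $\alpha=(k,i,\kappa)$. By Lemma~\ref{lem:sector} with $S=\emptyset$, the product is bounded by $2^{O(b)}$ for $|\arg z|\le\theta_2$. So $\psi$ is analytic and bounded by $2^{O(b)}$ there. Apply Lemma~\ref{lem:markov} with $z_0=s$ and $\ell=\theta_2s/8$.
\end{proof}

The second consequence is that an overflow is rarely marginal. Fix a source $k$ and a set $S\subset\cS_k$. Let $A$ and $B$ be the times spent in $S$ and in $S^c$ during $[0,s]$, and let $v$ and $v'$ be the average values of $c_k$ during these times. Thus $s=A+B$ and $X^k_s=vA+v'B$. Let $\nu$ be the number of jumps between $S$ and $S^c$ in $[0,s]$. All five are functions of $s$. Finally, put $Z_s:=\sup_{t\ge s}X_t$.

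\begin{lem}\label{lem:margin}
Let $m\ge2$ and $\eta>0$, and put $\sigma=\eta\,|v-v'|\min(A,B)/\sqrt m$. For every type $\alpha$,
\[
\EE\int_0^Hd_\alpha(s)\,\one\{A,B\ge u,\ \nu\le m,\ 0<Z_s-Y\le\sigma\}\ud s\le b^{O(1)}\eta\,p+O(2^{-3b}).
\]
\end{lem}

\begin{rem}\rm
The idea is to move time from $S^c$ to $S$, or back, while keeping $s$, $v$ and $v'$ fixed. With $m$ crossings, an amount of order $\min(A,B)/\sqrt m$ can be moved without much changing the density. One of the two directions raises $Z_s$ by about $\sigma/\eta$.
\end{rem}

\begin{proof}
The left side is at most $p$, so we may assume $\eta\le1/(384n^2)$.

\textbf{Separating source $k$.} Fix $j\in\cS_k$. Write $d_\alpha(s)=\rho_s\,\rho'_s$. Here $\rho_s=e^{-\kappa L^k_i(s)}$ if $\alpha=(k,i,\kappa)$, and $\rho_s=1$ if $\alpha$ belongs to another source. Define a measure on $(0,\infty)^2\times\mathbb R^2$ and a function by
\begin{align*}
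\Omega(\cdot)&:=\EE\int_0^\infty(1-1/m)^{\nu}\rho_s\,\one\{\varphi^k_s=j,\ (A,B,v,v')\in\cdot\,\}\ud s,\\
G_s(y)&:=\EE\big[\rho'_s\,\one\{Y-(Z_s-X^k_s)<y\}\mid\varphi^k_s=j\big].
\end{align*}
The function $G_s(y)$ is nondecreasing in $y$ and at most $\kappa$. It is $2^{O(b)}$-Lipschitz in $(s,y)$, because $Y$ has bounded density and the other sources have bounded jump rates and fluid rates. Regard $y=vA+v'B$ and $\sigma$ as functions of $(A,B,v,v')$, and put
\[
g_1:=G_{A+B}(y),\qquad g_0:=G_{A+B}(y)-G_{A+B}(y-\sigma).
\]
Given $\varphi^k_s$, the past of source $k$ is independent of $(\rho'_s,Y,Z_s-X^k_s)$. Also $(1-1/m)^\nu\ge1/4$ when $\nu\le m$. Hence the left side of the lemma is at most $4\sum_j\int_{\mathcal R_0}g_0\ud\Omega$, where $\mathcal R_0=\{A,B\ge u,\ A+B\le H\}$, whereas $\sum_j\int g_1\ud\Omega\le p$.

\textbf{Smoothing.} Let $\chi$ be a fixed smooth bump, rescaled to a probability density on $[-\varpi,\varpi]$. Perturb $\log A$, $\log B$, $v$ and $v'$ independently according to $\chi$. This turns $\Omega$ into a measure with a Lebesgue density $\psi(A,B,v,v')$. Let
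\[
\mathcal R_1=\{A,B\ge u/2,\ A+B\le2H\},\qquad\mathcal R_2=\{A+B\le2H\}.
\]
Where $A+B\le3H$ and $|v|,|v'|\le2^b+1$, the functions $g_0$ and $g_1$ are $2^{O(b)}$-Lipschitz and $\Omega$ has mass at most $3H$. So we can choose $\varpi=2^{-O(b)}$ such that
\begin{equation}\label{eq:smooth}
\int_{\mathcal R_0}g_0\ud\Omega\le\int_{\mathcal R_1}g_0\psi+2^{-4b},\qquad\int_{\mathcal R_2}g_1\psi\le\int g_1\ud\Omega+2^{-4b}.
\end{equation}

\textbf{Analyticity.} Fix $v,v'$, and define the smooth, compactly supported function
\[
\gamma(t_1,t_2,y_1,y_2):=\chi(\log t_1)\,\chi(\log t_2)\,\chi(y_1/t_1-v)\,\chi(y_2/t_2-v').
\]
It vanishes for $t_1+t_2>3$, and its Fourier transform satisfies $\|\widehat\gamma\|_1\le2^{O(b)}$. For $a,a'>0$,
\[
\psi(a,a',v,v')=\frac1{aa'}\int\gamma\Big(\frac{\tilde A}a,\frac{\tilde B}{a'},\frac{\tilde v\tilde A}a,\frac{\tilde v'\tilde B}{a'}\Big)\,\Omega(\mathrm d\tilde A,\mathrm d\tilde B,\mathrm d\tilde v,\mathrm d\tilde v').
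\]
Speed up source $k$ by the factor $a_i=a$ for $i\in S$ and $a_i=a'$ for $i\notin S$. The four arguments of $\gamma$ are then the times spent in $S$ and $S^c$ by the new chain, and its integrals of $c_k$ over these times. The Feynman--Kac formula gives
\[
\psi(a,a',v,v')=\frac{a_j}{aa'}\int_0^3\!\!\int_{\mathbb R^4}\widehat\gamma(\omega)\,\pi^0_k\exp\Big(t\big[\diag(a_i)(T_k^{S,m}-\Xi)+\ii D_\omega\big]\Big)e_j\ud\omega\ud t,
\]
where $D_\omega$ is real and diagonal, and $\Xi\ge0$ accounts for $\rho_s$. By Lemma~\ref{lem:sector}, $\psi$ extends analytically to $|\arg a|,|\arg a'|<\theta_m$. It is bounded there by $2^{O(b)}$ when $|a|,|a'|\in[u/8,3H]$.

\textbf{Comparison.} We have $g_1=\int\one\{y_0<y\}\ud G_s(y_0)$ and $g_0=\int\one\{y-\sigma\le y_0<y\}\ud G_s(y_0)$. Fix $s\le2H$, $y_0$ and $v\ne v'$, and let $A$ vary with $B=s-A$. By symmetry assume $v>v'$. Then $y-y_0=(v-v')(A-A_0)$ for some $A_0$. So the first indicator means $A>A_0$, and the second means
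\begin{equation}\label{eq:near}
0<A-A_0\le\eta\min(A,s-A)/\sqrt m .
\end{equation}
Suppose that~\eqref{eq:near} has a solution in $\mathcal R_1$. Then $a_0:=\min(A_0,s-A_0)\ge u/4$, and every solution satisfies $A-A_0\le2\eta a_0/\sqrt m=384n^2\eta\,\ell$, where $\ell:=\theta_ma_0/8$. Lemma~\ref{lem:markov} applies to $A\mapsto\psi(A,s-A,v,v')$ on $[A_0,A_0+\ell]$. Thus the integral of $\psi$ over the solutions of~\eqref{eq:near} is at most
\[
O(n^2r^2)\,\eta\int_{A_0}^{A_0+\ell}\psi\ud A+2^{O(b)}r^24^{-r}.
\]
Integrate over $s$, $v$, $v'$ and $y_0$, whose ranges have total measure $2^{O(b)}$. With $r=O(b)$ we obtain
\[
\int_{\mathcal R_1}g_0\psi\le b^{O(1)}\eta\int_{\mathcal R_2}g_1\psi+2^{-4b}.
\]
Combining this with~\eqref{eq:smooth} and summing over $j$ completes the proof.
\end{proof}

\section{The Clocks Detect the Overflow}\label{sec:clock}

We first show that $X$ is nearly linear on any interval in which no occupation time grows by much. The error will be a small multiple of the margin in Lemma~\ref{lem:margin}.

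\subsection{Occupation times}

For each source, give the pair $\{i,j\}$ the weight $w_{ij}:=\max(\pi_iT_{ij},\pi_jT_{ji})$, and fix a spanning tree of maximum weight. For a tree edge $e=\{i,j\}$, let $S_e$ be the component that contains $i$ when $e$ is removed. Let $\nu_e(s)$ count the jumps between $S_e$ and its complement up to time $s$. For a time interval $I$, let $L_i(I)$ be the time spent in $i$ during $I$.

The next lemma compares occupation times at two states by counting excursions, as in Kesten~\cite{kesten}.

\begin{lem}\label{lem:good}
There are $\Gamma=O(b)$ and an event $\mathcal G$, whose complement has negligible probability, on which the sources make at most $2^{12b}$ jumps by time $2H$ and the following holds. For every source, tree edge $e=\{i,j\}$, interval $I\subseteq[0,2H]$ and time $s\le2H$,
\begin{align}
\Big|\sqrt{w_eL_i(I)/\pi_i}-\sqrt{w_eL_j(I)/\pi_j}\Big|&\le\Gamma,\label{eq:a}\\
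\nu_e(s)&\le5n^4\Gamma^2\big(1+w_eL_i(s)/\pi_i\big).\label{eq:b}
\end{align}
\end{lem}

\begin{proof}
The expected number of jumps by time $2H$ is at most $2^{9b+1}$, which gives the first claim.

The source censored on $\{i,j\}$ is a two-state chain with rates $q_i\ge T_{ij}$ and $q_j\ge T_{ji}$, and $\lambda:=\pi_iq_i=\pi_jq_j\ge w_e$. Its sojourn times, multiplied by $\lambda/\pi_i$ or $\lambda/\pi_j$, are independent standard exponentials. Apply Chernoff's bound and a union bound to the first $2^{12b}+1$ sojourns. Outside an event of probability $2^{-3b}$, any $l$ consecutive rescaled sojourns in the same state sum to $l+O(b\sqrt l)$.

The two states alternate. So, for some $l$, both $\lambda L_i(I)/\pi_i$ and $\lambda L_j(I)/\pi_j$ equal $l+O(b\sqrt{l+1})$. Their square roots both equal $\sqrt l+O(b)$, and~\eqref{eq:a} follows.

The compensator of $\nu_e(s)$ is $\widetilde\nu(s)=\sum T_{aa'}L_a(s)$, summed over the pairs $(a,a')$ that cross the cut. As $\exp(\nu_e-2\widetilde\nu)$ is a supermartingale, $\nu_e\le2\widetilde\nu+\Gamma$ at all times, except with probability $e^{-\Gamma}$. For a crossing pair, the tree path from $a$ to $a'$ contains $e$. By maximality of the tree, all its weights are at least $w_{aa'}$. Applying~\eqref{eq:a} along the path from $a$ to $i$ gives
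\[
\sqrt{T_{aa'}L_a(s)}\le\sqrt{w_{aa'}L_a(s)/\pi_a}\le\sqrt{w_eL_i(s)/\pi_i}+n\Gamma .
\]
Squaring and summing over at most $n^2$ pairs proves~\eqref{eq:b}.
\end{proof}

Define $A,B,v,v'$ for $S=S_e$ as in Section~\ref{sec:speed}, and put
\[
\sigma^*(s):=\max\frac{|v-v'|\min(A,B)}{\sqrt{\nu_e(s)}} .
\]
The maximum is over all sources and tree edges with $A,B\ge u$, and is $0$ if there are none.

\begin{lem}\label{lem:window}
Let $0<s\le2H$, $I=[t,t']\subseteq[0,2H]$ and $\gamma\le1/2$. Suppose that $L^k_i(I)\le\gamma(L^k_i(s)+u)$ for all $k$ and $i$. Then, on $\mathcal G$,
\[
\Big|X_{t'}-X_t-(t'-t)\frac{X_s}s\Big|\le b^{O(1)}\sqrt\gamma\,\sigma^*(s)+O(b^22^{-9b}).
\]
\end{lem}

\begin{proof}
We treat one source and then sum. With $f_i=c_k(i)-X^k_s/s$, we must bound $\sum_if_iL_i(I)$. Put $\rho_i=L_i(I)/L_i(s)$ if $L_i(s)\ge u$, and $\rho_i=0$ otherwise. Then $\rho_i\le2\gamma$, and the states with $L_i(s)<u$ contribute $O(n2^bu)$. Since $\sum_if_iL_i(s)=0$, summation by parts along the tree gives
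\begin{equation}\label{eq:parts}
\sum_if_iL_i(s)\rho_i=\sum_{e=\{i,j\}}(\rho_i-\rho_j)F_e,\qquad F_e:=\sum_{a\in S_e}f_aL_a(s)=(v-v')\frac{AB}s .
\end{equation}
Edges with $\min(A,B)<u$ also contribute $O(n2^bu)$. For the others, $|F_e|\le\sigma^*(s)\sqrt{\nu_e(s)}$.

Let $z=w_eL_i(s)/\pi_i$. We claim that
\begin{equation}\label{eq:rho}
|\rho_i-\rho_j|\le O(\Gamma)\sqrt{\gamma/(1+z)} .
\end{equation}
For $z\le4\Gamma^2$ this follows from $\rho_i,\rho_j\le2\gamma$. For $z>4\Gamma^2$, \eqref{eq:a} gives $w_eL_j(s)/\pi_j\ge1$, so $L_i(s),L_j(s)\ge2^{-2b}\ge u$. Applying~\eqref{eq:a} to $I$ and to $[0,s]$ then yields
\[
|\sqrt{\rho_i}-\sqrt{\rho_j}|\le\frac{\Gamma+\Gamma\sqrt{\rho_j}}{\sqrt z}\le\frac{2\Gamma}{\sqrt z}.
\]
Multiplying by $\sqrt{\rho_i}+\sqrt{\rho_j}\le2\sqrt{2\gamma}$ proves~\eqref{eq:rho}. Together with~\eqref{eq:b}, it bounds each remaining term of~\eqref{eq:parts} by $b^{O(1)}\sqrt\gamma\,\sigma^*(s)$.
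\end{proof}

\subsection{The duration of an overflow}

We measure time with the continuous, strictly increasing process
\[
\Lambda(t):=\sum_{k,i}\log\big(1+L^k_i(t)/u\big),\qquad\text{and put}\qquad W:=\int_0^{2H}\one\{X_t>Y\}\ud\Lambda(t).
\]
For each $L\le2H$, one of our rates $\kappa$ satisfies $1/2<\kappa(L+u)\le1$. Therefore
\begin{equation}\label{eq:Lambda}
\Lambda'(s)\le6\sum_\alpha d_\alpha(s)\qquad\text{for }s\le2H .
\end{equation}

\begin{lem}\label{lem:prelim}
Both $\PP[\sup_{t\ge H}X_t>0]$ and $p-\PP[\sup_tX_t>Y]$ are negligible.
\end{lem}

\begin{proof}
The process $X_t-\mu t+\sum_k(g_k(\varphi^k_t)-g_k(\varphi^k_0))$ is a martingale with second moment at most $2^{3b+2}t$. Kolmogorov's inequality on the intervals $[2^jH,2^{j+1}H]$ bounds the first probability by $O(2^{5b}/H)$.

When $X$ first passes above $x$, its slope is at least $2^{-b}$. It then exceeds $Y$ unless a jump occurs within time $2^{2-3b}$, which has probability $O(2^{-2b})$.
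\end{proof}

\begin{theorem}\label{thm:duration}
For every $R\ge12$,
\[
\PP\Big[\sup_tX_t>Y,\ W<1/R\Big]\le b^{O(1)}R^{-1/2}\,p+O(2^{-2b}).
\]
\end{theorem}

\begin{proof}
Consider a path in this event, and let $\xi$ be a time at which $X$ is maximal. Discarding events of negligible probability, we may assume that $\mathcal G$ holds, that $\xi\le H$, and that $X_\xi-Y>2^{-8b}$. The last assumption uses the bounded density of $Y$. Since $\xi>h$, we have $\Lambda(\xi)\ge\log(1+h/u)>2$.

Take any $s$ with $\Lambda(\xi)-1\le\Lambda(s)\le\Lambda(\xi)$, and any $t$ with $|\Lambda(t)-\Lambda(\xi)|\le1/R$. Then $t\le2H$, and for all $k$ and $i$,
\[
|L^k_i(t)-L^k_i(\xi)|\le(e^{1/R}-1)\big(L^k_i(\xi)+u\big)\le\frac6R\big(L^k_i(s)+u\big).
\]
On one side of $\xi$ we have $(t-\xi)X_s/s\ge0$. On that side, Lemma~\ref{lem:window} gives
\[
X_t\ge X_\xi-b^{O(1)}R^{-1/2}\sigma^*(s)-O(b^22^{-9b}).
\]
These times $t$ have $\Lambda$-measure $1/R>W$, so $X_t\le Y$ for one of them. Now $Z_s=X_\xi$, and the last error term is less than half of $X_\xi-Y$. Hence
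\begin{equation}\label{eq:marginal}
0<Z_s-Y\le b^{O(1)}R^{-1/2}\sigma^*(s).
\end{equation}

This holds for a set of times $s\le H$ of $\Lambda$-measure one. By~\eqref{eq:Lambda}, the probability of the paths considered is at most
\[
6\sum_\alpha\EE\int_0^Hd_\alpha(s)\,\one\{\mathcal G\text{ and }\eqref{eq:marginal}\text{ hold}\}\ud s .
\]
Split this according to the source and the edge $e$ that attain $\sigma^*(s)$, and to a power of two $m\ge2$ with $\nu_e(s)\le m\le2\nu_e(s)$. On $\mathcal G$ there are $O(b)$ possible values of $m$. We obtain $b^{O(1)}$ terms, each bounded by Lemma~\ref{lem:margin} with $\eta=b^{O(1)}R^{-1/2}$.
\end{proof}

\begin{cor}\label{cor:clocks}
There is a choice of $J$, polynomial in $b$ and $1/\varepsilon$, for which the event $\mathcal O$ that some clock rings at a time $\tau\le2H$ with $X_\tau>Y$ satisfies
\[
p-\varepsilon p_*/10\le\PP[\mathcal O]\le p .
\]
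\end{cor}

\begin{proof}
Given the sources and $Y$, a clock of type $\alpha$ rings at such a time with probability $W_\alpha=\int_0^{2H}d_\alpha(s)\one\{X_s>Y\}\ud s$. By~\eqref{eq:Lambda}, the probability that none does is $\prod_\alpha(1-W_\alpha)^J\le e^{-JW/6}$. Choose $R=b^{O(1)}/\varepsilon^2$ so that the first term in Theorem~\ref{thm:duration} is at most $\varepsilon p/100$. Then take $J=\lceil6R\log(100/\varepsilon)\rceil$, and use Lemma~\ref{lem:prelim}.
\end{proof}

\section{Implementation and Complexity}\label{sec:comp}

\subsection{One source}

We need the distribution of the input of one source over an interval that may contain exponentially many jumps.

\begin{lem}\label{lem:oracle}
Given a source, rationals $t>0$ and $y$, and rationals $\xi_a\ge0$, the numbers
\[
\EE\big[e^{-\sum_a\xi_aL^k_a(t)};\ X^k_t>y,\ \varphi^k_t=j\mid\varphi^k_0=i\big]
\]
can be computed with absolute error $\beta$, in time polynomial in the length of the data and $\log(1/\beta)$.
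\end{lem}

\begin{proof}
Put $Q=t(T_k-\diag(\xi))$ and $D=tC_k-yI$. Run a chain with subgenerator $Q$, and let $\widetilde X_s$ be the integral of the rates $D_{aa}$ along it. Let $g(s)_{ij}$ be the expectation of $\operatorname{sign}(\widetilde X_s)$, starting from $i$, on the event that the chain is in $j$ at time $s$. Uniformization shows that $g$ is smooth on $(0,\infty)$.

Almost surely, $\widetilde X_1=0$ only if the chain stays in the states with $D_{aa}=0$. The contribution $E_0$ of these paths is the exponential of a submatrix of $Q$, padded with zeros. The required matrix is $\frac12(e^Q-E_0+g(1))$. The exponentials are computed by scaling and squaring, so it remains to compute $g(1)$.

From $\operatorname{sign}(y)=\frac2\pi\int_0^\infty\sin(\omega y)\ud\omega/\omega$, whose partial integrals are bounded, the Laplace transform of $g$ is
\begin{equation}\label{eq:Phi}
\Phi(z)=\frac2\pi\int_0^\infty(z-Q-\ii\omega D)^{-1}D\,(z-Q+\ii\omega D)^{-1}\ud\omega .
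\end{equation}
Write $\theta=\theta_2$, and use the norm of $\ell^2(\pi_k)$. Suppose that $\arg\omega=\vartheta\in[-\theta,\theta]$ and $a:=\re(e^{-\ii\vartheta}z)>0$. By Lemma~\ref{lem:sector}, both inverses have norm at most $1/a$. Writing $D=DD^+D$, with $D^+$ the pseudoinverse, we see that the integrand has norm at most
\[
\min\Big\{\frac{\|D\|}{a^2},\ \frac{\|D^+\|}{|\omega|^2}\Big(1+\frac{\|z-Q\|}a\Big)^2\Big\}.
\]
We may thus rotate the path in~\eqref{eq:Phi} to $\arg\omega=\pm\theta/2$. This continues $\Phi$ to the sector $|\arg(z-1)|\le\pi/2+\theta/4$, where it decays like $1/|z|$. Laplace inversion gives $g(1)=\frac1{2\pi\ii}\int e^z\Phi(z)\ud z$ along the two boundary rays of this sector.

The rays are conjugate, so we consider the upper one, with $\arg\omega=\theta/2$. By the bound above and the decay of $e^z$, we can truncate the double integral at a polynomial value of $|z|$ and an exponential value of $|\omega|$. Both inverses have norm at most $3$ whenever $z$ is within $1/4$ of the ray and $\omega$ is within $1/(4\|D\|)$ of the sector $\theta/4\le\arg\omega\le3\theta/4$.

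Cut the $z$-path into pieces of length $1/16$, and the $\omega$-path into pieces of length $\max\{1/(16\|D\|),\theta|\omega|/32\}$. This gives polynomially many rectangles. On each of them the integrand is analytic, and $O(\|D\|)$, in a polydisc twice as large. Integrating Taylor polynomials of polynomial degree, with polynomially many bits, gives the required accuracy.
\end{proof}

\subsection{Many sources}

\begin{defn}\rm
An event is \emph{elementary} if it is specified as follows. The level $Y$ lies in a given interval. For each source, $[0,s]$ is partitioned into intervals. On each of them, certain clocks of that source have no point, at most two other clocks of that source have at least one point each, and the increment of $X^k$ lies in a given range $(y,y']$. All endpoints are rational, and $y,y'$ may be infinite.
\end{defn}

The next lemma adapts the dynamic program of~\cite{gkm,ls}.

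\begin{lem}\label{lem:dp}
For an elementary event $E$, the probability $P=\PP[E,\,X_s>Y]$ can be computed with error at most $\gamma P+\beta$. The time is polynomial in $b$, the length of the description of $E$, $1/\gamma$ and $\log(1/\beta)$.
\end{lem}

\begin{proof}
List the intervals of the first source, then those of the second, and so on. For the $r$th interval, let $\mathcal K_r(i,j,\mathrm dy)$ be the joint law of the final state and the increment, starting from $i$ and restricted to the conditions on that interval. Forbidding the points of a clock amounts to killing. So, by inclusion--exclusion, $\mathcal K_r(i,j,(y,\infty))$ is a signed sum of at most eight quantities from Lemma~\ref{lem:oracle}.

Let $G_r(i,y)$ be the probability, starting interval $r$ in state $i$, that the conditions on $Y$ and on intervals $r,r+1,\dots$ hold, and that the increments on these intervals sum to more than $Y+y$. Then
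\begin{equation}\label{eq:dp}
G_r(i,y)=\sum_j\int\mathcal K_r(i,j,\mathrm dy')\,G_{r+1}(j,y-y').
\end{equation}
When we pass to a new source $k$, the state $j$ in $G_{r+1}$ is instead averaged over $\pi^0_k$. The last function involves only $Y$ and is explicit, and $P=\sum_i\pi^0_1(i)G_1(i,0)$. Each $G_r(i,\cdot)$ is nonincreasing and $2^{4b}$-Lipschitz. It is constant to the left of an explicit bounded range, and zero to the right.

Suppose that $G_{r+1}$ has been approximated by nonnegative combinations of polynomially many indicators $\one\{y<y_l\}$. Then~\eqref{eq:dp} and Lemma~\ref{lem:oracle} evaluate $G_r$ at any rational point, with the same errors and a further absolute error $\beta'$.

For each $\lambda_l=(1+\gamma')^{-l}\ge\beta'$, bisect the grid $2^{-4b}\beta'\mathbb Z$. This finds a point $y_l$ at which the computed value is at least $\lambda_l$, while at the next grid point it is below $\lambda_l$. Put $y_l=-\infty$ if the value at the left end is already below $\lambda_l$. Approximate $G_r(i,y)$ by $\max\{\lambda_l:y<y_l\}$, or by $0$ if this set is empty.

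By monotonicity and the Lipschitz bound, this step adds a relative error $O(\gamma')$ and an absolute error $O(\beta')$. The kernels are substochastic, so these errors simply accumulate over the steps. It suffices to take $\gamma'$ and $\beta'$ smaller than $\gamma$ and $\beta$ by a constant times the number of steps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $J$ from Corollary~\ref{cor:clocks}, so that $M$ is polynomial in $b$ and $1/\varepsilon$, and $M\le2^{O(b)}$. Call a pair (clock, $s$) chosen by Algorithm~\ref{algo} a \emph{label}. Its probability is $q=\delta/(Mt(13b+1))$.

\textbf{The sampled data.} Given a label, we describe the path by a binary string. For each other clock in turn, the string gives the cell in $(0,s]$ in which it rings, or says that there is none, by successive bisections. If the cell already contains another ring, including that of the label, the description stops and is rejected. Otherwise the endpoints of the ringing cells partition $[0,s]$. The string then gives $Y$, and the increment of each $X^k$ on each interval, rounded up to multiples of $\delta$, again by bisections. It is \emph{accepted} if, according to these rounded values, $X\le Y$ at the end of every ringing cell before $s$. We pad all strings to a common polynomial length $\ell$.

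\textbf{Choice of the mesh.} Two clocks ring in the same cell with probability at most $M^2\delta/u$. Rounding affects a comparison with $Y$ only if $|X_\tau-Y|\le(2^b+(2M+2)N)\delta$ at some ringing time $\tau$. This has probability at most $2^{O(b)}\delta$. Choose a power of two $\delta=2^{-O(b)}$, at most $2^{-25b}$, for which both probabilities are below $2^{-2b}/M$.

Outside these two events, exactly one label has $F$ true and its string accepted when $\mathcal O$ occurs, and none has otherwise. In all cases $F$ holds for at most $M$ labels, and it implies $\sup X>x$. Thus
\begin{equation}\label{eq:sum}
\sum_{\text{labels}}\PP[F,\text{ accepted}]=\PP[\mathcal O]+O(2^{-2b}),\qquad\sum_{\text{labels}}\PP[F]\le Mp .
\end{equation}
Within a cell, $X$ changes by at most $2^b\delta$. So, for a clock of type $\alpha$, we have $\PP[F]\le\int_{s-\delta}^sf_\alpha+2^{15b}\delta^2$. Lemma~\ref{lem:time} now gives
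\begin{equation}\label{eq:V}
\PP[F]/q\le Vp_*\qquad\text{with }V=Mb^{O(1)} .
\end{equation}

\textbf{Conditional sampling.} We follow~\cite{jvv}. For a prefix $w$, let $a(w)$ be the probability that $F$ holds and the string begins with $w$. This event is the intersection of $\{X_s>Y\}$ with a disjoint union of polynomially many elementary events. Indeed, it suffices to split it according to the interval of the current partition in which the clock being described first rings. So Lemma~\ref{lem:dp} gives $\widehat a(w)\ge0$ with error at most $\gamma a(w)+\beta$.

Set $\widehat a=\widehat a(\emptyset)$. Generate a string bit by bit, extending $w$ by $1$ with probability $\widehat a(w1)/(\widehat a(w0)+\widehat a(w1))$, or arbitrarily if the denominator vanishes. Let $Q$ be the resulting law.

If a complete string $w$ has $a(w)\ge\beta/\gamma$, then so do all its prefixes, and $\widehat a\,Q(w)=(1+O(\ell\gamma))\,a(w)$. The other strings have total $a$-mass at most $2^\ell\beta/\gamma$. Since $Q$ has mass one, it follows that
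\[
\big|\widehat a\,Q(\text{accepted})-\PP[F,\text{ accepted}]\big|\le O(\ell\gamma)\,\PP[F]+O(2^\ell\beta/\gamma).
\]
Take $\gamma$ to be a small constant times $\varepsilon/(\ell M)$. There are $2^{O(b)}$ labels. So we can take $\log(1/\beta)$ polynomial, and such that $\beta/q$ and the sum of the last terms over all labels are negligible.

\textbf{Mean and variance.} By~\eqref{eq:sum} and Corollary~\ref{cor:clocks}, the value recorded in one round has mean within $\varepsilon p_*/4$ of $p$. By~\eqref{eq:V} it lies in $[0,3Vp_*]$, so its variance is at most $4Vp_*^2$. By Chebyshev's inequality, the average is within $\varepsilon p_*/2$ of its mean with probability at least $7/8$. Simulating the random choices with polynomially many fair bits loses at most another $1/8$. This proves the first statement.

For the second, run the algorithm with tolerance $\varepsilon/4$ for $K=1,2,4,\dots$, using medians of repeated runs to reduce the failure probability to $1/(8K)$. Stop when $\widehat p\ge2^{1-K}$. If no estimate fails, then $p\ge2^{-K}$ when we stop, so the relative error is at most $\varepsilon$. Moreover, we stop at the latest when $2^{-K}\le p/4$. \hfill$\square$

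\subsection{Proof of Theorem~\ref{thm:hard}}

Given positive integers $w_1,\dots,w_N$ and $w_0$, it is \#P-hard to find the number $Z$ of subsets of $\{1,\dots,N\}$ whose weight exceeds $w_0$; see~\cite{gkm,krt}. Put $w=\sum_{k\ge1}w_k$ and $\bar w=2^{N+5}w$.

For $k\ge1$, let source $k$ be an on-off source with peak rate $w_k$, which switches in both directions at rate $2^{-N-4}/N$. Add a source $0$ with peak rate $\bar w$ and switching rates $1$. Let the capacity be $\bar w+w_0+1/2$. The queue is stable, and all sources are reversible.

The initial slope of $X$ is positive with probability $Z/2^{N+1}$, and then $\sup X>0$. If it is negative, $X$ can become positive in only two ways.
\begin{itemize}
\item Some source $k\ge1$ switches before source $0$ is first off. This has probability at most $2^{-N-4}$.
\item After source $0$ is first off, $X$ rises above the value it had at that time. Now $X$ falls at speed at least $\bar w-w$ while source $0$ is off, and rises at speed at most $w$ while it is on. So this probability is at most $w/(\bar w-w)\le2^{-N-4}$, the load of the corresponding M/M/1 queue.
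\end{itemize}
Hence $0\le\PP[\overline X_\infty>0]-Z/2^{N+1}\le2^{-N-3}$, and an approximation with error $2^{-N-4}$ determines $Z$. \hfill$\square$

\section{Conclusions}\label{sec:concl}

The number of phases of a multiplexer affects its stationary distribution in two different ways.
\begin{itemize}
\item At the high precision that doubling algorithms deliver, the problem is \#P-hard, so no method can be expected to avoid a superpolynomial cost.
\item For a prescribed relative error, the problem is solvable in polynomial time, for all independent finite-state sources and all stable loads. The reason is Theorem~\ref{thm:duration}: an overflow usually lasts long enough for some source to increase one of its occupation times by a noticeable fraction.
\end{itemize}

We have made no attempt to optimize the polynomial. Its degree is large, and Algorithm~\ref{algo} as analysed here is not a practical method. Our proofs also rely on continuous time, through Lemma~\ref{lem:sector}, and on an infinite buffer. We do not know whether the result holds for slotted sources or finite buffers, or whether randomization can be avoided.

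\end{document}
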